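\documentclass[english]{smfart}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\KH}{\mathit{KH}}
\newcommand{\To}{\longrightarrow}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Vect}{Vect}

\title[Descent for blow-ups]{Descent for blow-ups in homotopy $K$-theory\\
by way of $2\times2$ matrices}
\author{Claude}
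\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Cisinski's theorem that homotopy invariant
$K$-theory satisfies cdh descent. The problem reduces to the graph of a single
rational function. Such a graph has the same $K$-theory as a ring of
$2\times2$ matrices, to which Weibel's excision theorem for ideals applies.
\end{abstract}
\begin{altabstract}
Nous red\'emontrons par des moyens \'el\'ementaires le th\'eor\`eme de descente
cdh de Cisinski. On se ram\`ene au graphe d'une seule fonction rationnelle.
Celui-ci a la m\^eme $K$-th\'eorie qu'un anneau de matrices $2\times2$, auquel
s'applique le th\'eor\`eme d'excision de Weibel.
\end{altabstract}
\maketitle

\section*{Introduction}

Weibel's homotopy invariant $K$-theory $\KH$ satisfies descent for abstract
blow-ups. This is due to C.~Haesemeyer~\cite{Hae} in characteristic zero, by
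resolution of singularities, and to D.-C.~Cisinski~\cite[Th\'eor\`eme 3.9]{Cis}
for all noetherian schemes of finite Krull dimension. Cisinski represents $\KH$
in the stable homotopy category of schemes and then applies Ayoub's proper base
change theorem. M.~Kerz, F.~Strunk and G.~Tamme~\cite[Theorem C]{KST} later
deduced the result from pro-descent for algebraic $K$-theory. The most direct
proofs we know are those of M.~Land and G.~Tamme~\cite[Appendix A]{LT} and of
A.~Khan~\cite{Kha}, which also cover non-noetherian schemes. They combine
excision with three further ingredients: Thomason's blow-up formula extended to
derived schemes, the insensitivity of $\KH$ to derived structures, and the
flattening theorem of Raynaud and Gruson.

The purpose of this note is to prove Cisinski's descent theorem without these
three ingredients and without motivic homotopy theory (his representability
theorem is neither used nor reproved). Apart from the foundations
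in~\cite{TT}, we need only that $\KH$ of ordinary associative rings satisfies
excision for ideals and ignores nilpotent ideals~\cite{Wei}. The point is to use
these two facts for \emph{noncommutative} rings. The graph of a rational
function on an affine scheme $\Spec B$ is closed in $\PP^1_B$, so it has the same
$K$-theory as the finite $B$-algebra $\End(\OO\oplus\OO(1))$. This algebra agrees
with $M_2(B)$ away from the centre, and the usual conductor argument for finite
birational morphisms compares the two. The general case follows because a proper
birational morphism becomes an isomorphism once its source and its target are
both replaced by the graphs of finitely many suitable rational functions.

The two geometric tools are classical. The bundle $\OO\oplus\OO(1)$ is
Beilinson's~\cite{Bei}, and the use of such bundles for morphisms with fibres of
dimension at most one is due to M.~Van den Bergh~\cite[\S 3.2]{VdB}. Taking
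graphs is Zariski's join of models~\cite[Chapter VI, \S 17]{ZS}. We prove what we
need of both. Reductions to centres defined by two equations also occur in other
descent problems; compare \cite[\S 4]{BS} and, for smooth centres,
\cite[Theorem 3.11]{Hua}. What seems to be new is the combination of these tools
with excision. We end by recalling the consequence for nonconnective $K$-theory
with coefficients.

Schemes are noetherian throughout. Rings are associative and unital, and ideals
are two-sided.

\section{Relative homotopy $K$-theory}

\begin{paragr}\label{facts}
For a ring $R$, let $\proj(R)$ be the category of finitely generated projective
right $R$-modules, and $\Perf(R)$ the homotopy category of bounded complexes in
$\proj(R)$. For a scheme $X$, let $\Vect(X)$ be the category of vector bundles,
and $\Perf(X)$ the derived category of perfect complexes.

For rings as for schemes, the nonconnective spectrum $K^B$ is obtained by Bass's
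construction from the $K$-theory of polynomial and Laurent polynomial
extensions, and $\KH$ is the homotopy colimit of the values of $K^B$ on the
algebraic simplices $\Delta^\bullet$; see \cite[6.4 and 9.11]{TT} and
\cite[IV.10 and IV.12]{Kbook}. If $I$ is an ideal of $R$, we write $\KH(R,I)$ for
the homotopy fibre of $\KH(R)\to\KH(R/I)$. We shall use the following facts.
\begin{itemize}
\item[(a)] $\KH(\varnothing)\simeq0$, and $\KH$ sends elementary Nisnevich
squares to homotopy cartesian squares. In particular it has the Mayer--Vietoris
property for the union of two open subschemes. (For $K^B$ this is
\cite[7.1 and 7.4]{TT}, and the property passes to homotopy colimits of
spectra.)
\item[(b)] An additive functor $\proj(R)\to\Vect(X)$ which induces an
equivalence $\Perf(R)\simeq\Perf(X)$ induces an equivalence $K(R)\simeq K(X)$
\cite[1.9.8 and 1.11.7]{TT}.
\item[(c)] If a ring homomorphism $R'\to R$ maps an ideal $I'$ bijectively onto
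an ideal $I$, then $\KH(R',I')\to\KH(R,I)$ is an equivalence
\cite[Theorem 2.1]{Wei}, \cite[IV.12.4]{Kbook}.
\item[(d)] If $I$ is a nilpotent ideal, then $\KH(R)\to\KH(R/I)$ is an
equivalence \cite[Theorem 2.3]{Wei}, \cite[IV.12.5]{Kbook}.
\end{itemize}
\end{paragr}

\begin{paragr}\label{defect}
If $Z$ is a closed subscheme of $X$, we write $\KH(X,Z)$ for the homotopy fibre
of $\KH(X)\to\KH(Z)$. Given a morphism $p\colon Y\to X$, we denote by
$p_S\colon Y_S\to S$ its base change to a subscheme $S$ of $X$, and by $D(p,Z)$
the homotopy fibre of
$$p^*\colon\KH(X,Z)\To\KH(Y,Y_Z)\,.$$

\emph{The spectrum $D(p,Z)$ vanishes as soon as $D(p_U,Z\cap U)$ vanishes for
every affine open $U\subset X$.} Indeed, $U\mapsto D(p_U,Z\cap U)$ has the
Mayer--Vietoris property by \ref{facts}(a), and one argues by induction on the
number of affine opens in a cover of $U$, first for separated $U$ and then in
general.

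Applied to $X_\red\to X$ and $Z=\varnothing$, this principle and \ref{facts}(d)
give $\KH(X)\simeq\KH(X_\red)$. Hence $D(p,Z)$ depends only on $p_\red$ and on the
support of $Z$, and we may take $Z$ to be a closed subset. For closed subsets
$Z\subset Z'$, the fibre sequence $\KH(X,Z')\to\KH(X,Z)\to\KH(Z',Z)$ and its
analogue for $Y$ yield a fibre sequence
\begin{equation}\label{triple}
D(p,Z')\To D(p,Z)\To D(p_{Z'},Z)\,.
\end{equation}
\end{paragr}

\begin{lemma}\label{closed}
If $i\colon X'\to X$ is a closed immersion whose image contains $X-Z$, then
$D(i,Z)\simeq0$.
\end{lemma}

\begin{proof}
By \ref{defect} we may assume that $X=\Spec A$ with $A$ reduced. Let $I$ and $J$
be ideals defining $Z$ and $X'$. The ideal $I\cap J$ lies in every prime, so it
is zero. Thus $A\to A/J$ maps $I$ bijectively onto $(I+J)/J$, and
\ref{facts}(c) applies.
\end{proof}

\begin{lemma}\label{conductor}
Let $R'$ be a subring of $R$, and let $a\in R'$ be central in $R$. If
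$a^NR\subset R'$ for some $N\geq0$, then $\KH(R',aR')\to\KH(R,aR)$ is an
equivalence.
\end{lemma}

\begin{proof}
The set $J=a^{N+1}R$ is contained in $aR'$ and is an ideal of both rings.
Consider the commutative square
$$\xymatrix{
\KH(R',J)\ar[r]\ar[d]&\KH(R,J)\ar[d]\\
\KH(R',aR')\ar[r]&\KH(R,aR)\,.}$$
The top arrow is an equivalence by \ref{facts}(c). The vertical arrows are
equivalences by \ref{facts}(d), because $aR'/J$ and $aR/J$ are nilpotent.
\end{proof}

\section{The $K$-theory of the graph of a rational function}

\begin{paragr}\label{setup}
Let $B$ be a commutative noetherian ring and $W$ any closed subscheme of
$\PP^1_B$. We put
$$T=\OO_W\oplus\OO_W(1)\qquad\text{and}\qquad\Lambda=\End(T)\,.$$
The $B$-algebra $\Lambda$ is a finitely generated $B$-module, since $W$ is
projective over $B$. It acts on $T$ on the left, which gives a functor
$$-\otimes_\Lambda T\colon\proj(\Lambda)\To\Vect(W)\,.$$
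This construction is natural in $B$. Namely, let $C$ be a commutative noetherian
$B$-algebra, let $T_C$ be the pullback of $T$ to $W_C\subset\PP^1_C$, and put
$\Lambda_C=\End(T_C)$. There is a homomorphism $\Lambda\to\Lambda_C$, and the
pullback of $P\otimes_\Lambda T$ to $W_C$ is canonically
$(P\otimes_\Lambda\Lambda_C)\otimes_{\Lambda_C}T_C$. When $C$ is flat over $B$, we
have $\Lambda_C=\Lambda\otimes_BC$.
\end{paragr}

\begin{lemma}[after Beilinson and Van den Bergh]\label{tilting}
We have $\Ext^i(T,T)=0$ for $i>0$, and the functor $-\otimes_\Lambda T$ induces
an equivalence $\KH(\Lambda)\simeq\KH(W)$.
\end{lemma}

\begin{proof}
The separated schemes $\PP^1_B$ and $W$ are covered by two affine opens, so
their quasi-coherent cohomology vanishes in degrees $\geq2$. Hence
$H^1(W,\OO_W(k))$ is a quotient of $H^1(\PP^1_B,\OO(k))$, which is zero for
$k\geq-1$. As $T^\vee\otimes T=\OO_W(-1)\oplus\OO_W^2\oplus\OO_W(1)$, the first
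assertion follows.

The functor $\Perf(\Lambda)\to\Perf(W)$ sends $\Lambda$ to $T$, and we have just
seen that it is bijective on $\Hom(\Lambda,\Lambda[i])$ for every $i$. It is
therefore fully faithful. Since $\Perf(\Lambda)$ is idempotent complete, the
essential image is a thick subcategory. This subcategory contains $\OO_W$ and
$\OO_W(1)$, hence every $\OO_W(k)$, by the Koszul sequences
$$0\To\OO_W(k-1)\To\OO_W(k)^2\To\OO_W(k+1)\To0\,.$$

Now let $E$ be any perfect complex. As $\OO_W(1)$ is ample, we may take $E$ to be
a bounded complex of vector bundles \cite[2.3.1]{TT}, and there is a
quasi-isomorphism $L\to E$, where $L$ is a bounded above complex of finite sums
of sheaves $\OO_W(k)$. Let $L^{\geq-n}$ be its naive truncation. For large $n$,
the cone of $L^{\geq-n}\to E$ is isomorphic to $M[n+1]$ for a coherent sheaf $M$,
and $\Hom(E,M[n+1])=0$ because cohomology vanishes in degrees $\geq2$. So $E$ is
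a direct summand of $L^{\geq-n}$, and lies in the essential image.

By \ref{facts}(b) we obtain $K(\Lambda)\simeq K(W)$. The same argument gives
$K(\Lambda\otimes_BC)\simeq K(W_C)$ for all
$C=B[t_1,\dots,t_r,u_1^{\pm1},\dots,u_s^{\pm1}]$, through $C$-linear functors
which are natural in $C$. The equivalence thus passes to $K^B$ and to $\KH$.
\end{proof}

\begin{paragr}\label{graphs}
Let $X$ be an integral scheme with function field $F$. A finite family
$\Phi=(\varphi_1,\dots,\varphi_n)$ of elements of $F$ defines, together with the
generic point of $X$, a morphism $\Spec F\to X\times(\PP^1)^n$. The \emph{graph}
$X(\Phi)$ is the closure of its image, with the reduced structure. It is an
integral scheme with function field $F$, proper over $X$, and its formation
commutes with restriction to nonempty open subsets of $X$. Graphs can be taken
one function at a time:
\begin{equation}\label{tower}
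X(\varphi_1,\dots,\varphi_n)=X(\varphi_1,\dots,\varphi_{n-1})(\varphi_n)\,,
\end{equation}
since both sides are integral closed subschemes of $X\times(\PP^1)^n$ with the
same generic point.
\end{paragr}

\begin{prop}\label{key}
Let $X$ be an integral scheme, $a$ a nonzero global section of $\OO_X$, and
$\varphi$ a rational function which is regular outside the zero locus $V(a)$.
Then the projection $p\colon X(\varphi)\to X$ satisfies $D(p,V(a))\simeq0$.
\end{prop}

\begin{proof}
By \ref{defect} we may assume that $X=\Spec B$. We apply \ref{setup} to
$W=X(\varphi)\subset\PP^1_B$, and we denote by $W_0=W_{B/aB}$ the zero locus of
$a$ in $W$. As $W$ is integral, the sequence
$$0\To T\overset{a}{\To}T\To T|_{W_0}\To0$$
is exact. Apply $\Hom(T,-)$ to it. Since $\Ext^1(T,T)=0$, we find that $a$ is not
a zero divisor in $\Lambda$ and that $\Lambda/a\Lambda=\End(T|_{W_0})$.
Lemma~\ref{tilting}, used for $W$ and for $W_0$, now shows that
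$-\otimes_\Lambda T$ induces an equivalence
$$\KH(\Lambda,a\Lambda)\simeq\KH(W,W_0)\,.$$

Over $B[1/a]$, the scheme $W$ is the section of $\mathbf{A}^1\subset\PP^1$
defined by $\varphi$, and $\OO(1)$ is trivial there. A trivialisation gives
$$\Lambda\subset\Lambda[1/a]=M_2(B[1/a])\,,$$
and identifies the projector $e\in\Lambda$ onto the summand $\OO_W$ with the
matrix $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Put
$$\Lambda'=\Lambda\cap M_2(B)\,.$$
This is a $B$-algebra containing $e$. The $B$-modules $\Lambda$ and $M_2(B)$ are
finitely generated and agree after inverting $a$, so $\Lambda'$ contains
$a^N\Lambda$ and $a^NM_2(B)$ for large $N$. By Lemma~\ref{conductor}, the two
arrows leaving $\KH(\Lambda',a\Lambda')$ in the following diagram are
equivalences.
$$\xymatrix@C=1.5em{
\KH(B,aB)\ar[r]^-{\alpha}&\KH(\Lambda',a\Lambda')\ar[r]^-{\sim}\ar[d]^{\wr}
&\KH(\Lambda,a\Lambda)\ar[r]^-{\sim}&\KH(W,W_0)\\
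&\KH(M_2(B),aM_2(B))}$$
Here $\alpha$ is induced by the functor
$-\otimes_Be\Lambda'\colon\proj(B)\to\proj(\Lambda')$ and its reduction modulo
$a$. Every arrow of the diagram comes in this way from a tensor product, so
composites are computed by associativity.

The composite of $\alpha$ with the vertical arrow is induced by
$-\otimes_BeM_2(B)$. This is the Morita equivalence, both over $B$ and over
$B/aB$. Hence $\alpha$ is an equivalence. Finally
$e\Lambda'\otimes_{\Lambda'}\Lambda\otimes_\Lambda T=eT=\OO_W$, so the composite of
the top row is $p^*$. Thus $p^*$ is an equivalence.
\end{proof}

\section{Descent for abstract blow-ups}

\begin{paragr}\label{cdh}
As in \cite[3.6]{Cis}, an \emph{abstract blow-up} of $X$ with centre a closed
subscheme $Z$ is a proper morphism $p\colon Y\to X$ which induces an isomorphism
$(Y-Y_Z)_\red\simeq(X-Z)_\red$. On schemes of finite Krull dimension, cdh descent
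for a presheaf of spectra $E$ amounts to two conditions \cite{Voe1,Voe2}. The
first is the Nisnevich condition stated in \ref{facts}(a). The second is that,
for every abstract blow-up, the square
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{E(X)\ar[r]\ar[d]&E(Y)\ar[d]\\E(Z)\ar[r]&E(Y_Z)}
\end{gathered}
\end{equation}
is homotopy cartesian. For $E=\KH$, this says that $D(p,Z)\simeq0$.
\end{paragr}

\begin{lemma}\label{join}
Let $p\colon Y\to X=\Spec A$ be a proper birational morphism of integral schemes,
with common function field $F$. There is a finite family $\Phi$ of elements of
$F$ such that the morphism $Y(\Phi)\to X(\Phi)$ induced by $p$ is an isomorphism.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many affine opens $\Spec A[\Phi_j]$, where each $\Phi_j$ is
a finite subset of $F$. Let $\Phi=(\varphi_1,\dots,\varphi_n)$ list the elements
of all the $\Phi_j$, and put $W=X(\Phi)$.

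We claim that the rational map from $W$ to $Y$ is defined at every point $w$ of
$W$. Choose a valuation ring $V$ of $F$ dominating $\OO_{W,w}$. By the valuative
criterion of properness, the generic point of $Y$ extends to an $X$-morphism
$\Spec V\to Y$. As $V$ is local, it follows that $A[\Phi_j]\subset V$ for some
$j$. Each $\varphi\in\Phi_j$ defines a morphism $W\to\PP^1$, so either
$\varphi\in\OO_{W,w}$, or $1/\varphi$ lies in the maximal ideal of $\OO_{W,w}$.
In the second case $1/\varphi$ would lie in the maximal ideal of $V$,
contradicting $\varphi\in V$. Thus $A[\Phi_j]\subset\OO_{W,w}$, which proves the
claim.

As $W$ is integral and $Y$ is separated, we obtain an $X$-morphism
$g\colon W\to Y$, and $(g,1)$ is a closed immersion of $W$ into
$Y\times_XW\subset Y\times(\PP^1)^n$. Its image is integral and has the same
generic point as $Y(\Phi)$, so it is $Y(\Phi)$. Hence $(g,1)$ is inverse to
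$Y(\Phi)\to W$.
\end{proof}

\begin{thm}[Cisinski]\label{main}
For every abstract blow-up $p\colon Y\to X$ of a noetherian scheme, with centre
$Z$, the square \eqref{square} is homotopy cartesian for $E=\KH$. Consequently
$\KH$ satisfies cdh descent on noetherian schemes of finite Krull dimension.
\end{thm}

\begin{proof}
By \ref{facts}(a) and \ref{cdh}, we only have to show that $D(p,Z)\simeq0$. By
\ref{defect} we may assume that $X$ is affine. By noetherian induction, we may
assume the result for all abstract blow-ups of closed subschemes of $X$ whose
support is not the whole of $X$. We regard $Z$ as a closed subset. If $Z=X$ there
is nothing to prove. Otherwise, \eqref{triple} and the induction hypothesis show
that \emph{$D(p,Z)$ does not change when $Z$ is replaced by a larger closed subset
$Z'\neq X$.}

Enlarge $Z$ so that $X-Z$ is irreducible. Let $X'\subset X$ and $Y'\subset Y$ be
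the closures of $X-Z$ and $Y-Y_Z$, with their reduced structures, and let
$p'\colon Y'\to X'$ be the induced morphism. Lemma~\ref{closed}, applied to $X'$
and to $Y'$, gives $D(p,Z)\simeq D(p',Z\cap X')$. The induction hypothesis
remains valid for $X'$. We may therefore assume that $X=\Spec A$ and $Y$ are
integral, and that $p$ is birational.

Choose $\Phi$ as in Lemma~\ref{join}. Choose a nonzero $a\in A$ which vanishes on
$Z$ and is a common denominator for the members of $\Phi$, and enlarge $Z$ to
$V(a)$. Consider the commutative square
$$\xymatrix{
Y(\Phi)\ar[r]^{\sim}\ar[d]&X(\Phi)\ar[d]\\
Y\ar[r]^p&X\,.}$$
By \eqref{tower}, each vertical arrow is a composite of projections
$S(\varphi)\to S$, where $S$ is integral, $a$ is nonzero on $S$, and
$\varphi\in A[1/a]$. By Proposition~\ref{key}, the functor
$S\mapsto\KH(S,S_Z)$ turns both vertical arrows into equivalences. It therefore
turns $p$ into an equivalence, that is, $D(p,Z)\simeq0$.
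\end{proof}

As in \cite{Cis}, one deduces a statement about nonconnective $K$-theory itself.

\begin{cor}
Let $q$ be a positive integer. On schemes of finite Krull dimension, cdh descent
holds for $K^B[1/q]$ when $q$ is nilpotent, and for $K^B/q$ when $q$ is
invertible.
\end{cor}

\begin{proof}
Under these hypotheses, the map $K^B\to\KH$ is an equivalence with the indicated
coefficients \cite[Theorem 9.6]{TT}, so Theorem~\ref{main} applies.
\end{proof}

\end{document}
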